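\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Et}{\mathsf{Et}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\title[Nash gerbes and algebraic cycles]{Nash gerbes, the coniveau filtration,
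and algebraic cycles of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an algebraization theorem for (higher) gerbes in the classical topology of a smooth complex projective variety. When the band is the Milnor $K_p$-sheaf of Nash functions, their cohomology classes span exactly the $p$-th step of the geometric coniveau filtration. The gerbe of an algebraic cycle determines that cycle in the rational Chow group. Both statements fail for holomorphic functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies when a gerbe, glued from local data in the classical topology, comes from algebraic cycles. Throughout, $X$ is a smooth connected complex projective variety of dimension $d$.

Line bundles are useful in the study of divisors largely because they can be glued from small Euclidean open sets, and the result is nevertheless algebraic \cite{Serre}. Together with the exponential sequence, this proves the Lefschetz $(1,1)$ theorem. Aldrovandi and Ramachandran \cite{AR} extended the passage from divisors to line bundles to codimension two. They attach to a cycle $\alpha$ its Gersten gerbe $\mathcal C_\alpha$, with band $\cK_2$, and to a pair of line bundles a Heisenberg gerbe, with band $\mathbb G_m\otimes\mathbb G_m$. They also propose higher gerbes with band $\cK_p$ for codimension $p$. Their gerbes of cycles live in the Zariski topology, which leaves three questions.

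\begin{question}\label{Q1}
Which gerbes in the classical topology have algebraic cohomology classes?
\end{question}

\begin{question}\label{Q2}
Does the Gersten gerbe still determine its cycle when equivalences may be constructed in the classical topology?
\end{question}

\begin{question}\label{Q3}
To what extent may the gluing data be transcendental, as they may for line bundles?
\end{question}

Known examples show that one cannot simply allow all holomorphic functions (\S\ref{sec:examples}). We use \emph{Nash functions}: holomorphic functions on Euclidean open sets that are locally algebraic over $\C(X)$. They form a sheaf $\cN\subset\cO$ on $X^\an$.

\subsection*{Main results}
Let $\cK_p(\cN)$ be the Milnor $K$-sheaf of $\cN$, tensored with $\Q$. We call an element of $H^n(X^\an,\cK_p(\cN))$ a \emph{Nash gerbe} of degree $n$ and weight $p$. For $n=2$ it is an equivalence class of gerbes in the usual sense. The logarithmic derivative defines a class map (\S\ref{sec:nash})
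\[
\cl\colon H^n(X^\an,\cK_p(\cN))\too H^{n+p}(X,\C).
\]
Let $N^pH^m(X,\Q)$ be the space of classes that vanish outside some Zariski closed subset of codimension at least $p$. The first theorem answers Question \ref{Q1} for Nash gerbes of every degree and weight.

\begin{theorem}\label{thm:A}
For all $n,p\geq0$,
\[
N^pH^{n+p}(X,\Q)\ \subset\ \cl\bigl(H^n(X^\an,\cK_p(\cN))\bigr)\ \subset\ N^pH^{n+p}(X,\Q)\otimes\C .
\]
In particular, a class in $H^{2p}(X,\Q)$ is a rational combination of classes of subvarieties if and only if it is the class of a Nash gerbe of degree and weight $p$.
\end{theorem}

The Zariski groups $H^n(X_\Zar,\cK_p)$ vanish for $n>p$. So the description of the whole coniveau filtration appears only in the classical topology.

\begin{corollary}\label{cor:hodge}
The Hodge conjecture holds for $X$ in codimension $p$ if and only if every rational $(p,p)$-class is the class of a Nash gerbe of weight $p$. Grothendieck's generalized Hodge conjecture \cite{Grothendieck} holds for $X$ if and only if, for all $m$ and $p$, the same is true of every element of every rational Hodge substructure of $H^m(X,\Q)$ contained in $F^p$.
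\end{corollary}

Next we answer Question \ref{Q2}. Regular functions are Nash, so the Bloch--Quillen formula gives a map
\[
\iota\colon CH^p(X)_\Q=H^p(X_\Zar,\cK_p)\too H^p(X^\an,\cK_p(\cN)).
\]

\begin{theorem}\label{thm:B}
The map $\iota$ is injective for every $p$. Thus the Gersten gerbes of two codimension two cycles $\alpha,\alpha'$ become equivalent as Nash gerbes if and only if $\alpha-\alpha'$ is torsion in $CH^2(X)$.
\end{theorem}

For Question \ref{Q3}, we show that each arbitrary holomorphic entry in a symbol costs at most one step of coniveau.

\begin{theorem}\label{thm:C}
Let $0\le r\le p$ and $\xi\in H^n\bigl(X^\an,\cK_{p-r}(\cN)\otimes(\cO^*)^{\otimes r}\bigr)$.
\begin{enumerate}
\item The class $\cl(\xi)$ lies in $F^p\cap\bigl(N^{p-r}H^{n+p}(X,\Q)\otimes\C\bigr)$.
\item If $r=1$, $n=p$ and $\cl(\xi)$ is rational, then it is algebraic.
\item Every gerbe with band $\cN^*\otimes\cO^*$ has an algebraic class in $H^4(X,\Q)$.
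\end{enumerate}
\end{theorem}

For $p=1$, part (2) is the algebraicity of the Chern class of a holomorphic line bundle.

These results extend only the algebraization half of the proof of the Lefschetz $(1,1)$ theorem. We have no substitute for the exponential sequence, and we prove no new case of the Hodge conjecture.

The idea of the proof is as follows. A Nash gerbe is the image of a purely topological class under a finite system of algebraic symbols on \'etale $X$-schemes (\S\ref{sec:prel}). After an alteration, the symbols define a class $\gamma$ in a mixed Hodge structure, and $\gamma$ has type exactly $(p,p)$ for Deligne's splitting. Consequently the product of $\gamma$ with any global class is detected by residues in codimension $p$, whatever the topological class may be (\S\ref{sec:log}). We discuss the limits of the theorems in \S\ref{sec:examples} and prove them in \S\ref{sec:cycles}.

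\subsection*{Dictionary in the classical topology}
With rational coefficients, the correspondence between cycles and gerbes now reads
\[
\begin{array}{rcl}
\text{rationally equivalent cycles}&\longleftrightarrow&\text{cycles with equivalent Nash gerbes},\\
\text{algebraic classes in }H^{2p}&\longleftrightarrow&\text{rational classes of Nash gerbes of degree $p$, weight $p$},\\
\text{classes of coniveau $\geq p$ in }H^{n+p}&\longleftrightarrow&\text{rational classes of Nash gerbes of degree $n$, weight $p$}.
\end{array}
\]

Besides \cite{AR}, the closest earlier works known to us are those of Bloch \cite{Bloch} and Bloch--Ogus \cite{BO} in the Zariski topology, and of Brylinski \cite{Brylinski} and Esnault--Levine \cite{EL} for holomorphic functions. The use of weights to control supports is due to Deligne \cite{Deligne}. We were also guided by the principle that the weight zero part of cohomology is algebraic in nature; see Ayoub--Zucker \cite{AZ} and Molokov--Vologodsky \cite{MV}. Proposition \ref{prop:zariski} is a simple instance of that principle.

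\subsection*{Notations and conventions}
The symbols $\cO$ and $\Omega^p$ denote holomorphic functions and forms. Cohomology with constant coefficients is singular cohomology. For a sheaf of local $\C$-algebras $\mathcal A$, we write $\cK_p(\mathcal A)$ for the quotient of $(\mathcal A^*)^{\otimes p}\otimes\Q$ by the Steinberg relations. We write $\cK_p$ when $\mathcal A$ is the Zariski structure sheaf. The class map is normalized only up to a sign depending on $n$ and $p$. The theorems are trivial for $p=0$, so we assume $p\geq1$.

\section{Preliminaries}\label{sec:prel}

\subsection{Nash functions and the class map}\label{sec:nash}
The henselization of the algebraic local ring of $X$ at a closed point $x$ is algebraically closed in its completion \cite[(44.1)]{Nagata}. It is therefore equal to $\cN_x$. In other words, $\cN_x$ is the filtered colimit of the rings of regular functions on the \'etale neighborhoods of $x$.

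The formula
\[
\{f_1,\dots,f_p\}\longmapsto(2\pi i)^{-p}\,\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_p}{f_p}
\]
defines a map $\dlog$ from $\cK_p(\cO)$ to closed $p$-forms. In the derived category of sheaves on $X^\an$ we obtain
\begin{equation}\label{eq:class}
\cK_p(\cO)\xrightarrow{\ \dlog\ }\Omega^{\geq p}[p]\too\Omega^\bullet[p]\simeq\C[p].
\end{equation}
For any sheaf mapping to $\cK_p(\cO)$, we denote the induced map on cohomology by $\cl$. It takes values in $F^p$ and commutes with pullback.

We use Kerz's theorem \cite{Kerz}: for a local ring $A$ of a smooth complex variety, the Gersten complex, with terms $\bigoplus_{\operatorname{ht}\mathfrak q=k}K^M_{p-k}(\kappa(\mathfrak q))$, resolves $K_p^M(A)$. It yields the Bloch--Quillen formula $H^p(X_\Zar,\cK_p)=CH^p(X)_\Q$, which is compatible with pullback.

\subsection{Symbol complexes}
Let $\Et$ be the category of connected affine schemes \'etale over $X$, and let $F$ be a presheaf of $\Q$-vector spaces on $\Et$. To a connected open set $W\subset X^\an$ attach the colimit of $F(V)$ over the pairs $(V,s)$, where $s\colon W\to V^\an$ is a continuous section. Let $F^\an$ be the associated sheaf.

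The stalk of $F^\an$ at $x$ is the filtered colimit of $F(V)$ over the \'etale neighborhoods $(V,v)$ of $x$. Hence $F\mapsto F^\an$ is exact and commutes with colimits. Two cases will be used.
\begin{itemize}
\item For $\pi\colon V\to X$ in $\Et$, let $\Q[V]$ be the free presheaf on $\Hom_X(-,V)$. Then $\Q[V]^\an=\pi_!\Q$.
\item Let $K_p(V)=H^0(V_\Zar,\cK_p)$. Then $K_p^\an=\cK_p(\cN)$, by \S\ref{sec:nash}.
\end{itemize}

\begin{definition}
A symbol complex $(P,c)$ is a complex $P=(P_m\to\dots\to P_0)$ of finite direct sums of presheaves $\Q[V]$, together with a map of complexes $c\colon P\to K_p$. Here $P_k$ is placed in cohomological degree $-k$.
\end{definition}

\begin{lemma}\label{lem:finite}
Let $n\ge0$.
\begin{enumerate}
\item Every $\xi\in H^n(X^\an,\cK_p(\cN))$ equals $c(\eta)$ for some symbol complex $(P,c)$ and some $\eta\in H^n(X^\an,P^\an)$.
\item Let $(P,c)$ be a symbol complex and suppose $c(\eta)=0$. Then $(P,c)$ is contained in a symbol complex $(P',c')$ such that $\eta$ vanishes in $H^n(X^\an,P'^{\,\an})$.
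\item Every $z\in H^n(X_\Zar,\cK_p)$ equals $c(\eta)$ for some $\eta\in H^n(X_\Zar,P)$, where $(P,c)$ is a symbol complex involving only open subsets of $X$, viewed as a complex of Zariski sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $(P,c)$, taking $P=0$ for (1). Choose $m>2d$ at least as large as the length of $P$. Add summands $\Q[V]$, possibly infinitely many, successively to $P_0,P_1,\dots,P_m$, so as to obtain an exact sequence of presheaves
\[
R_m\too\dots\too R_0\too K_p\too0 .
\]
With $Z=\ker(R_m\to R_{m-1})$ there is a distinguished triangle $Z^\an[m]\to R^\an\to\cK_p(\cN)$. Sheaf cohomology on $X^\an$ vanishes above degree $2d$. Therefore
\[
H^n(X^\an,R^\an)=H^n(X^\an,\cK_p(\cN)).
\]
The bounded complex $R$ is the filtered union of its subcomplexes $P'\supset P$ spanned by finitely many summands. As $X^\an$ is compact Hausdorff, the left side is the colimit of the groups $H^n(X^\an,P'^{\,\an})$. This proves (1) and (2).

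For (3), repeat the argument with the category of nonempty affine open subsets of $X$. Zariski cohomology vanishes above degree $d$ and commutes with filtered colimits.
\end{proof}

\subsection{Adapted complexes}
Let $Y$ be a smooth connected projective variety and $D=\bigcup_{i\in\Sigma}D_i$ a simple normal crossing divisor on it. For subsets $I,S\subset\Sigma$ put
\[
D_I=\bigcap_{i\in I}D_i,\qquad U_S=Y\setminus\bigcup_{i\in S}D_i,
\]
with $D_\emptyset=Y$. Let $\Q_S$ be the constant sheaf $\Q$ on $U_S$, extended by zero to $Y$. If $T\subset S$, there is an inclusion $\Q_S\to\Q_T$.

\begin{definition}
A complex $Q=(Q_m\to\dots\to Q_0)$ is adapted to $D$ if each $Q_k$ is a finite sum of sheaves $\Q_S$, and the differentials are matrices of rational multiples of these inclusions.
\end{definition}

Such matrices define a complex in both the Zariski and the classical topology. We use the same letter for the two complexes.

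\begin{lemma}\label{lem:alter}
Let $(P,c)$ be a symbol complex. There are $(Y,D)$ as above and a surjective generically finite morphism $f\colon Y\to X$ with the following property. The complex $f^{-1}P^\an$ is an adapted complex $Q$, and the pullbacks of the symbols defining $c$ give a map of Zariski complexes $c_Y\colon Q\to\cK_p$ on $Y$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $L$ of $\C(X)$ containing the function fields of the finitely many $V$ occurring in $P$. Let $Y_1\to X$ be a smooth projective model of $L$.

Each connected component of $V\times_XY_1$ is \'etale, separated and birational over $Y_1$. By Zariski's main theorem it is an open subset of $Y_1$. Its inclusion is an affine morphism, so its complement is a divisor, possibly empty. Let $Y\to Y_1$ be a log resolution of the union of these divisors, and let $D$ be the reduced inverse image of that union.

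Every component of every $V\times_XY$ is now one of the sets $U_S$. Thus $f^{-1}\Q[V]^\an$ is a finite sum of sheaves $\Q_S$. An $X$-morphism $V\to V'$ maps each component of $V\times_XY$ into a component of $V'\times_XY$ by an inclusion of open subsets of $Y$. Hence $f^{-1}P^\an$ is adapted. Pulling back the sections $c|_V\in K_p(V)$ along $V\times_XY\to V$ defines $c_Y$.
\end{proof}

\subsection{Mixed Hodge structures}
Every mixed Hodge structure $H$ has Deligne's splitting $H_\C=\bigoplus I^{a,b}$, with
\[
F^p=\bigoplus_{a\geq p}I^{a,b},\qquad W_w\otimes\C=\bigoplus_{a+b\leq w}I^{a,b}.
\]
It is compatible with morphisms and tensor products \cite[\S3.1]{PS}. In particular,
\begin{equation}\label{eq:split}
\bigoplus_{a+b=w}I^{a,b}\too\Gr^W_wH_\C\quad\text{is an isomorphism.}
\end{equation}
We also use \cite[8.2.8]{Deligne}: the space $N^pH^m(X,\Q)$ is the sum of the images of the Gysin maps
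\begin{equation}\label{eq:gysin}
g_*\colon H^{m-2p}(T,\Q)\too H^m(X,\Q),
\end{equation}
where $g\colon T\to X$ runs over morphisms from smooth connected projective varieties of dimension $d-p$.

\section{The logarithmic class of a symbol complex}\label{sec:log}

In this section $Y$ has dimension $d$, the complex $Q$ is adapted to $D$, and $c\colon Q\to\cK_p$ is a map of Zariski complexes. Composing $c$ with \eqref{eq:class} on $Y^\an$ gives a morphism $\gamma\colon Q\to\C[p]$. Put
\[
E^m=\Ext^m_{Y^\an}(Q,\Q),\qquad\text{so that}\qquad\gamma\in E^p_\C .
\]
The notation $S\in Q_k$ means that $\Q_S$ runs over the summands of $Q_k$, with multiplicity.

\subsection{The mixed Hodge structure}
We have $\mathrm{R}\!\Hom(\Q_S,\Q)=R\Gamma(U_S,\Q)$. This underlies Deligne's mixed Hodge complex, whose de Rham part is $R\Gamma(Y,\Omega^\bullet(\log\sum_{i\in S}D_i))$. With Godement resolutions these complexes are functorial for the inclusions $U_S\subset U_T$. The matrices of $Q$ therefore define a bounded complex of mixed Hodge complexes, whose total complex computes $E^*$.

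By \cite[8.1.15]{Deligne}, such a total complex, with its diagonal weight filtration, is again a mixed Hodge complex. So $E^m$ carries a mixed Hodge structure with the following properties.

\begin{enumerate}
\item[(a)] There is a spectral sequence of mixed Hodge structures
\[
\bigoplus_{S\in Q_k}H^q(U_S,\Q)\Longrightarrow E^{k+q}.
\]
\item[(b)] The weight spectral sequence is
\[
{}_WE_1^{a,w}=\bigoplus_{k\geq0}\ \bigoplus_{S\in Q_k}\ \bigoplus_{\substack{I\subset S\\ |I|=k-a}}H^{w-2|I|}(D_I,\Q)(-|I|)\Longrightarrow E^{a+w},
\]
and ${}_WE_2^{a,w}=\Gr^W_wE^{a+w}$.
\item[(c)] The cup product $H^j(Y,\Q)\otimes E^m\to E^{j+m}$ is a morphism of mixed Hodge structures. On ${}_WE_1$, a class $\beta$ acts, up to sign, by multiplication with its restrictions $\beta|_{D_I}$.
\end{enumerate}

To check (c), note that the product is defined over $\Q$, and compute it with smooth logarithmic forms. Exterior multiplication by a closed smooth form on $Y$ preserves the filtration by the number of logarithmic poles. It is additive on Hodge filtrations, and it commutes up to sign with the residue maps that give (b).

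\subsection{The type of the logarithmic class}

\begin{lemma}\label{lem:type}
The class $\gamma$ belongs to $I^{p,p}(E^p)$.
\end{lemma}

\begin{proof}
For $S\in Q_0$ let $c_S\in H^0(U_S,\cK_p)$ be the corresponding component of $c$, and let $\omega_S=\dlog c_S$. This is a regular closed $p$-form on $U_S$. On a smaller dense open set $U'_S$, the section $c_S$ is a rational combination of symbols of units. Hence $\omega_S$ has at most logarithmic poles at the generic point of each $D_i$. The sheaf $\Omega^p(\log\sum_{i\in S}D_i)$ is locally free, so $\omega_S$ is a global section of it.

Since $c$ is a map of complexes, $(\omega_S)_{S\in Q_0}$ is a cocycle in $F^p$ of the total logarithmic complex. It represents $\pm\gamma$. Thus $\gamma\in F^pE^p_\C$.

Consider the morphisms of mixed Hodge structures
\[
E^p\xrightarrow{\ u\ }\bigoplus_{S\in Q_0}H^p(U_S,\Q)\xrightarrow{\ v\ }\bigoplus_{S\in Q_0}H^p(U'_S,\Q),
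\]
where $u$ is the edge map of (a). The kernel of $u$ is an iterated extension of subquotients of sums of groups $H^{p-k}(U_S,\Q)$ with $k\geq1$. All these have $F^p=0$, so $u$ is injective on $F^p$. The map $v$ is injective on $F^p$ as well. Indeed, $F^pH^p$ of a smooth variety is its space of logarithmic $p$-forms, and a form is determined by its restriction to a dense open set.

For a unit $h$ on $U'_S$, the class of $dh/h$ is pulled back from $H^1(\mathbb G_m)$, so it lies in $I^{1,1}$. Taking products gives $vu(\gamma)\in I^{p,p}$. Now write $\gamma=\sum_{a\geq p}\gamma^{a,b}$ in Deligne's splitting. For $(a,b)\neq(p,p)$, the component $\gamma^{a,b}$ lies in $F^p$ and is killed by $vu$. It is therefore zero.
\end{proof}

\subsection{Supports}
The next proposition is the main step. It holds for every class $\eta$, with no Hodge-theoretic hypothesis.

\begin{proposition}\label{prop:support}
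For every $\eta\in H^n(Y^\an,Q)$, the class $\gamma(\eta)\in H^{n+p}(Y,\C)$ lies in the image of the Gysin map
\[
\bigoplus_{|I|=p}H^{n-p}(D_I,\C)\too H^{n+p}(Y,\C).
\]
\end{proposition}

\begin{proof}
Put $j=2d-n-p$. Let $\beta\in H^j(Y,\C)$ restrict to zero on every $D_I$ with $|I|=p$. By Poincar\'e duality on $Y$ and on the $D_I$, it suffices to prove $\beta\cup\gamma(\eta)=0$ for all such $\beta$. We show that already
\[
\beta\cup\gamma=0\quad\text{in }E_\C^{j+p}.
\]

The Hodge structure $H^j(Y,\Q)$ is pure of weight $j$. By Lemma \ref{lem:type} and (c),
\[
\beta\cup\gamma\in\bigoplus_{a+b=j+2p}I^{a,b}(E^{j+p}).
\]
In view of \eqref{eq:split}, it is enough to show that its image in $\Gr^W_{j+2p}$ vanishes. That image is the product of $\beta$ with the image $\bar\gamma$ of $\gamma$ in $\Gr^W_{2p}E^p_\C={}_WE_2^{-p,2p}\otimes\C$.

In ${}_WE_1^{-p,2p}$ the summands have $|I|=p+k$ and cohomological degree $-2k$. Only $k=0$ contributes. So $\bar\gamma$ is represented by classes in $H^0(D_I,\C)$ with $|I|=p$. By (c), multiplication by $\beta$ kills these classes.
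\end{proof}

\subsection{Comparison of the two topologies}

\begin{proposition}\label{prop:zariski}
For every adapted complex $Q$, the map $H^n(Y_\Zar,Q)\to H^n(Y^\an,Q)$ is injective.
\end{proposition}

\begin{proof}
Order $\Sigma$. In both topologies, $\Q_S$ has the resolution
\[
\Q_Y\too\bigoplus_{i\in S}\Q_{D_i}\too\bigoplus_{I\subset S,\ |I|=2}\Q_{D_I}\too\cdots
\]
by constant sheaves on closed strata. An inclusion $\Q_S\to\Q_T$ lifts functorially to the projection onto the summands with $I\subset T$. Passing to the total complex, we replace $Q$ by a bounded complex $C^\bullet$. Its terms are finite sums of sheaves $\Q_{D_I}$, and its differentials are rational combinations of restriction maps.

Each $D_I$ is smooth, so its connected components are irreducible and $\Q_{D_I}$ is flasque in the Zariski topology. Hence $H^n(Y_\Zar,Q)=H^n(\Gamma(Y,C^\bullet))$. This is the term $E_2^{n,0}$ of the spectral sequence
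\[
E_1^{a,q}=H^q(Y^\an,C^a)\Longrightarrow H^{a+q}(Y^\an,Q),
\]
and the comparison map is its edge map.

The $D_I$ are smooth and projective, so this is the weight spectral sequence of a bounded complex of pure Hodge complexes. It degenerates at $E_2$ by \cite[8.1.9, 8.1.15]{Deligne}. The edge map is therefore injective.
\end{proof}

\section{Examples and connections to prior results}\label{sec:examples}

The following examples explain the choice of band. They are not used in the proofs.

\subsection{Grothendieck's abelian threefold}
By the exponential sequence, the classes of holomorphic $\cO^*$-gerbes span $F^1\cap H^3(X,\Q)$. Grothendieck \cite{Grothendieck} found products of three elliptic curves for which this space has odd dimension. On the other hand, $N^1H^3(X,\Q)$ is a Hodge structure of odd weight, so it has even dimension. Thus Theorem \ref{thm:A} fails with $\cO$ in place of $\cN$, already for $p=1$ and $n=2$. The loss of coniveau in Theorem \ref{thm:C}(1) does occur.

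\subsection{The Steinberg curve}
On products of two elliptic curves, Esnault and Levine \cite{EL} constructed non-torsion zero-cycles whose class in Bloch's analytic motivic cohomology vanishes. Their class in $H^2(X^\an,\cK_2(\cO))$ then vanishes too. So Theorem \ref{thm:B} also fails with $\cO$ in place of $\cN$. It shows that the Gersten gerbes of these cycles can be trivialized only by using transcendental functions.

\subsection{Flat line bundles}
The map $\iota$ need not be surjective, so Theorem \ref{thm:A} does not follow from a comparison isomorphism even when $n=p$. A character $\chi\colon\pi_1(X^\an)\to\C^*$ defines an $\cN^*$-torsor. Suppose that a positive power $\chi^k$ gives a torsor that is Nash isomorphic to an algebraic one. A nonzero rational section of the latter gives a multivalued algebraic function with multipliers $\chi^{\pm k}$. This function has finitely many branches, so $\chi$ has finite order. Characters of infinite order therefore lie outside the image of $\iota$.

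\subsection{Heisenberg gerbes and the diagonal of a K3 surface}
The band of a Heisenberg gerbe \cite{AR} is a tensor square, with no Steinberg relation. Such a band does not account for all algebraic classes, even if holomorphic functions are allowed. In particular, the converse of Theorem \ref{thm:C}(3) is false.

\begin{proposition}
Let $S$ be a projective K3 surface and $X=S\times S$. The class of the diagonal is not in the image of $H^2(X^\an,\cO^*\otimes\cO^*\otimes\Q)$.
\end{proposition}

\begin{proof}
Suppose it is the class of $\xi$, and put $b=(\dlog\otimes\dlog)(\xi)\in H^2(X,\Omega^1_X\otimes\Omega^1_X)$. Taking the first jet in the second factor lifts $\dlog\otimes\dlog$ to a map of abelian sheaves with values in $\Omega^1_X\otimes J^1(\Omega^1_X)$. Hence $b$ is killed by the Atiyah class of the second factor.

Use the decomposition $\Omega^1_X=p_1^*\Omega^1_S\oplus p_2^*\Omega^1_S$ and the K\"unneth formula. The Atiyah class of $p_1^*\Omega^1_S$ is pulled back from $S$. So the component
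\[
b_0\in H^0(S,\Omega^1_S\otimes\Omega^1_S)\otimes H^2(S,\cO)
\]
of $b$ is killed by the Atiyah class of $\Omega^1_S$.

The bundle $\Omega^1_S\simeq T_S$ is stable, hence simple. Thus $H^0(S,\Omega^1_S\otimes\Omega^1_S)$ is spanned by the symplectic form, which corresponds to the identity endomorphism. Its image is the Atiyah class itself, which is nonzero because $c_2(S)=24$. Therefore $b_0=0$. But the exterior product sends $b_0$, up to sign, to the component of the diagonal in $H^{2,0}(S)\otimes H^{0,2}(S)$. That component is nonzero, a contradiction.
\end{proof}

\section{Algebraic cycles of arbitrary codimension}\label{sec:cycles}

\subsection{From gerbes to subvarieties}

\begin{proof}[Proof of the second inclusion in Theorem \ref{thm:A}]
Let $\xi\in H^n(X^\an,\cK_p(\cN))$. By Lemma \ref{lem:finite}(1), write $\xi=c(\eta)$ for a symbol complex $(P,c)$. Choose $f\colon Y\to X$, $Q$ and $c_Y$ as in Lemma \ref{lem:alter}. Let $\gamma\colon Q\to\C[p]$ be the logarithmic class of $c_Y$. Since \eqref{eq:class} commutes with pullback,
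\[
f^*\cl(\xi)=\gamma(f^*\eta).
\]
By Proposition \ref{prop:support}, the right side is a sum of Gysin images from the strata $D_I$ of dimension $d-p$. Apply $f_*$ and use $f_*f^*=\deg f$. Then $\cl(\xi)$ is a sum of Gysin images under the maps $D_I\to X$. It lies in $N^pH^{n+p}(X,\Q)\otimes\C$ by \eqref{eq:gysin}.
\end{proof}

\subsection{Gersten gerbes with topological coefficients}
For the other inclusion, we run the construction of the Gersten gerbe of \cite{AR} in the classical topology. The multiplicities of a cycle are replaced by cohomology classes.

For $V\in\Et$ put $G^k(V)=\bigoplus_{y\in V^{(k)}}K^M_{p-k}(\C(y))_\Q$. With \'etale pullback and the residue maps, this is a complex of presheaves. The stalks of its analytification are filtered colimits of Gersten complexes of local rings of smooth varieties. By Kerz's theorem, the sequence
\[
0\too\cK_p(\cN)\too G^{0,\an}\too\cdots\too G^{p,\an}\too0
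\]
is exact. It gives a morphism $\partial\colon G^{p,\an}\to\cK_p(\cN)[p]$ in the derived category. Here $G^p(V)$ is the space of codimension $p$ cycles on $V$.

\begin{lemma}\label{lem:gysin}
Let $\Gamma$ be an integral variety of dimension $d-p$, possibly singular, and let $\pi\colon\Gamma\to X$ be finite. For every $y\in H^{n-p}(\Gamma,\Q)$, the Poincar\'e dual of $\pi_*(y\cap[\Gamma])$ is the class of a Nash gerbe of degree $n$ and weight $p$.
\end{lemma}

\begin{proof}
Let $A(V)$ be the space of locally constant $\Q$-valued functions on $\Gamma_V=\Gamma\times_XV$. Then $A^\an=\pi_*\Q_\Gamma$. Indeed, a finite scheme over a henselian local ring is a disjoint union of local schemes, so both sheaves have stalk $\Q^{\pi^{-1}(x)}$ at $x$.

Sending $a\in A(V)$ to the pushforward of the cycle $a\cdot[\Gamma_V]$ commutes with \'etale pullback. So it defines a map $A\to G^p$. Consider the composite
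\begin{equation}\label{eq:comp}
\pi_*\Q_\Gamma\too G^{p,\an}\xrightarrow{\ \partial\ }\cK_p(\cN)[p]\too\C[2p].
\end{equation}
By Verdier duality and the irreducibility of $\Gamma$,
\[
\Hom(\pi_*\Q_\Gamma,\C[2p])=H_{2d-2p}(\Gamma,\C)=\C\cdot[\Gamma].
\]
Hence \eqref{eq:comp} is $\lambda$ times the morphism defined by $[\Gamma]$, for some $\lambda\in\C$.

To find $\lambda$, put $Z=\pi(\Gamma)$ and $e=\deg(\Gamma/Z)$, and precompose with $\Q_Z\to\pi_*\Q_\Gamma$. The morphism defined by $[\Gamma]$ becomes $e$ times the fundamental class in $H^{2p}_Z(X,\C)$. The morphism \eqref{eq:comp} becomes $e$ times the logarithmic class of $\partial[Z]$.

These two classes may be compared near a smooth point of $Z$, with local equations $t_1,\dots,t_p$. There $\partial[Z]$ is, up to sign, the class with supports given by the \v Cech cocycle $\{t_1,\dots,t_p\}$ for the cover $\{t_i\neq0\}$ of the complement of $Z$. Its image $(2\pi i)^{-p}\bigwedge dt_i/t_i$ represents the fundamental class, by Cauchy's formula. So $\lambda=\pm1$.

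The image of $\pm y$ under $H^{n-p}(\Gamma,\Q)\to H^n(X^\an,\cK_p(\cN))$ is the required gerbe.
\end{proof}

To reduce to finite maps, we use the moving lemma of Friedlander and Lawson \cite[Theorem 3.1]{FL} in the following form. \emph{Let $W$ be a smooth projective variety, let $a+b\geq\dim W$, and fix $e\geq1$. Every $a$-cycle on $W$ is rationally equivalent to a cycle whose components meet properly all $b$-dimensional subvarieties of degree at most $e$.}

\begin{proof}[Proof of the first inclusion in Theorem \ref{thm:A}]
By \eqref{eq:gysin}, it suffices to treat a class $g_*y$, where $g\colon T\to X$, $\dim T=d-p$ and $y\in H^{n-p}(T,\Q)$. The map $g_*$ is the action of the graph of $g$, a $(d-p)$-cycle on $W=T\times X$. This action depends only on the rational equivalence class of the graph.

Every point of $X$ lies on a $p$-dimensional component $B$ of a linear section of $X$. The subvarieties $T\times B$ have dimension $d$ and bounded degree, and $(d-p)+d=\dim W$. By the moving lemma, the graph is rationally equivalent to a cycle $\sum m_\Gamma\Gamma$ in which each $\Gamma$ meets each $T\times B$ in a finite set.

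Each projection $\pi_\Gamma\colon\Gamma\to X$ is then proper with finite fibers, hence finite. If $q_\Gamma\colon\Gamma\to T$ is the other projection, $g_*y$ is Poincar\'e dual to
\[
\sum_\Gamma m_\Gamma\,(\pi_\Gamma)_*\bigl(q_\Gamma^*y\cap[\Gamma]\bigr).
\]
Lemma \ref{lem:gysin} applies to each term.
\end{proof}

The space $N^pH^{2p}(X,\Q)$ is spanned by the classes of subvarieties of codimension $p$. Also, a rational class in $N^p\otimes\C$ lies in $N^p$. This gives the last assertion of Theorem \ref{thm:A}, and Corollary \ref{cor:hodge}.

\subsection{Rational equivalence}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $z\in H^p(X_\Zar,\cK_p)$ with $\iota(z)=0$. By Lemma \ref{lem:finite}(3), write $z=c(\eta)$ with $\eta\in H^p(X_\Zar,P)$. The image $\eta^\an\in H^p(X^\an,P^\an)$ satisfies $c(\eta^\an)=\iota(z)=0$. By Lemma \ref{lem:finite}(2), it vanishes in $H^p(X^\an,P'^{\,\an})$ for some symbol complex $(P',c')\supset(P,c)$.

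Apply Lemma \ref{lem:alter} to $(P',c')$. We get $f\colon Y\to X$, an adapted complex $Q'$, and $c'_Y\colon Q'\to\cK_p$. The Zariski inverse image of $P$ is a subcomplex of $Q'$, so $f^*\eta$ defines a class
\[
\eta'\in H^p(Y_\Zar,Q'),\qquad c'_Y(\eta')=f^*z .
\]
Its image in $H^p(Y^\an,Q')$ is the pullback of the image of $\eta^\an$ in $H^p(X^\an,P'^{\,\an})$, which is zero. Proposition \ref{prop:zariski} gives $\eta'=0$. Hence $f^*z=0$ in $CH^p(Y)_\Q$, and $(\deg f)\,z=f_*f^*z=0$.
\end{proof}

\subsection{Symbols with holomorphic entries}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\delta\colon\cO^*\otimes\Q\to\Q[1]$ be the boundary map of the exponential sequence. For $p=1$, the morphism \eqref{eq:class} is $\pm\delta$ followed by $\Q[1]\to\C[1]$. Moreover, \eqref{eq:class} is multiplicative, since $\C\to\Omega^\bullet$ is a map of differential graded algebras. Tensor products over $\Q$ are exact. It follows that the class map factors, up to sign, as
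\[
\cK_{p-r}(\cN)\otimes(\cO^*)^{\otimes r}\xrightarrow{\ 1\otimes\delta^{\otimes r}\ }\cK_{p-r}(\cN)[r]\too\C[p].
\]
So $\cl(\xi)$ is the class of a Nash gerbe of degree $n+r$ and weight $p-r$. By Theorem \ref{thm:A} it lies in $N^{p-r}\otimes\C$. It lies in $F^p$ by \S\ref{sec:nash}. This proves (1).

Under the hypotheses of (2), $\cl(\xi)$ is a Hodge class in $N^{p-1}H^{2p}(X,\Q)$. By \eqref{eq:gysin}, this space is a quotient of a finite sum of Hodge structures $H^2(T,\Q)(1-p)$ with $T$ smooth and projective. Polarizable Hodge structures are semisimple, so $\cl(\xi)$ lifts to a sum of Hodge classes on the varieties $T$. These are divisor classes by the Lefschetz $(1,1)$ theorem, and their Gysin images are algebraic.

Finally, for the band $\cN^*\otimes\cO^*$ the class map is $\pm\,\delta\otimes\delta$. Its values are rational, so (3) follows from (2).
\end{proof}

\end{document}
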